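\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\PS}{\mathcal{P}_\Sigma}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\iso}{\mathrm{iso}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Fin}{\mathrm{Fin}}
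\newcommand{\Burn}{\mathrm{Burn}}
\newcommand{\Proj}{\mathrm{Proj}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\CMon}{\mathrm{CMon}_\infty}
\newcommand{\SymMon}{\mathrm{SymMon}_\infty}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{On the Classification of Solid Semiring Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A commutative semiring $\infty$-category is solid if being a module over it is a property of a symmetric monoidal $\infty$-category. Berman gave a list of examples and raised the problem of finding them all. We classify those which are $\infty$-groupoids, those which are semiadditive, and the cyclic ones with nonzero K-theory. In particular, we determine all smashing localizations of $\mathbb{E}_\infty$-spaces. The classification contains new infinite families, including a chain of properties strictly between semiadditivity and additivity.
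\end{abstract}

\section{Introduction}
This paper asks which properties of a symmetric monoidal $\infty$-category can be expressed as the action of a commutative semiring $\infty$-category. We state three classification theorems (1.1), apply them to algebraic theories (1.2), and explain how they depend on homotopy theory (1.3). All semirings are commutative.

\subsection{Main results}
A commutative ring $R$ is \emph{solid} if multiplication $R\otimes R\to R$ is an isomorphism. An abelian group then has at most one $R$-module structure, so $R$ names a property of abelian groups. For instance, $\Q$ names unique divisibility. Bousfield and Kan determined all solid rings \cite{BK}.

The definition also makes sense for the tensor product of symmetric monoidal $\infty$-categories. Berman's main theorem (\cite{Berman} Theorem 1.2, completed in \cite{Berman2}) says that $\Fin^\iso$, $\Fin^{\mathrm{inj}}$, $\Fin$, $\Fin_\ast$, their opposites, and the Burnside $\infty$-categories $\Burn^\eff$ and $\Burn$ are solid, and it identifies their modules. The last two name semiadditivity and additivity. He also shows that the sphere spectrum $\Sph$ and its localizations $\Sph[P^{-1}]$, for $P$ a set of primes, are solid when regarded as $\infty$-groupoids. He leaves the classification open, and points to the absence of additive inverses as the obstacle (\cite{Berman} Section 2.3).

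Our first theorem removes this obstacle for $\infty$-groupoids. It involves the following $\mathbb{E}_\infty$-spaces, which are constructed in Sections 2 and 3.
\begin{itemize}
\item Write $\F=\F_\infty=\Fin^\iso$. For $5\le k<\infty$, Quillen's plus construction gives
$$\F_k=\coprod_{n<k}B\Sigma_n\ \amalg\ \coprod_{n\ge k}B\Sigma_n^+.$$
\item An $\mathbb{E}_\infty$-space is \emph{$P$-perfect} if $x\mapsto px$ is an equivalence for each $p\in P$. The free $P$-perfect $\mathbb{E}_\infty$-space on a point is $\F[P^{-1}]$.
\item $K_+$ is obtained from $K$ by adjoining a new, disjoint zero. In particular, $0_+$ is the Boolean semiring $\B=\{0,1\}$, in which $1+1=1$.
\end{itemize}
A \emph{semilattice} is a discrete commutative monoid satisfying $x+x=x$. We call an $\mathbb{E}_\infty$-space $M$ \emph{Clifford} if every $x\in\pi_0M$ lies in a subsemigroup which is a group, and adding the neutral element of that group is a self-equivalence of the component $M_x$.

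\begin{theorem}\label{A}
The following is a complete list, without repetition, of the solid semiring $\infty$-groupoids. A symmetric monoidal $\infty$-category $\cC$ is an $R$-module if and only if its $\mathbb{E}_\infty$-space of arrows $M=\Fun(\Delta^1,\cC)^\iso$ has the indicated property.
\begin{center}
\begin{tabular}{l r}
$R$ & $M$ \\ \hline
$\F_\infty$ & arbitrary \\
$\F_k$, $5\le k<\infty$ & the loop at $kx$ given by a $3$-cycle is null, for all $x$ \\
$\F[P^{-1}]$, $P\neq\emptyset$ & $P$-perfect \\
$\Sph[P^{-1}]_+$ & $P$-perfect and Clifford \\
$\Sph[P^{-1}]\times\B$ & ($P$-perfect and grouplike) $\times$ (semilattice) \\
$\Sph[P^{-1}]$ & $P$-perfect and grouplike \\
$\B$ & semilattice \\
$0$ & contractible
\end{tabular}
\end{center}
\end{theorem}

Equivalently, this lists all smashing localizations of $\mathbb{E}_\infty$-spaces. The same list governs the properties which imply semiadditivity. For a semiring $\infty$-groupoid $A$, let $\Burn_A$ be the $\infty$-category of finitely generated free $A$-modules in $\mathbb{E}_\infty$-spaces, and $\Proj_A$ that of their retracts. Thus $\Burn_\F=\Burn^\eff$ and $\Burn_\Sph=\Burn$.

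\begin{theorem}\label{Bthm}
A semiadditive semiring $\infty$-category $\cR$ is solid if and only if, for some $A$ listed in Theorem \ref{A}, it is a full subcategory of $\Proj_A$ which contains $A$ and is closed under finite sums and $\otimes_A$. In that case $A=\End_\cR(1)$.

For each such $A$, the $\Burn_A$-modules are the semiadditive $\infty$-categories whose mapping $\mathbb{E}_\infty$-spaces have the property listed next to $A$.
\end{theorem}

Every entry in Berman's main theorem is a \emph{PROP}: each object is a finite sum of copies of $1$. His version of K-theory sends $\cR$ to $\Sph\otimes\cR$, the group completion of the classifying space $|\cR|$. Our third theorem assumes nothing about the morphisms of $\cR$.

\begin{theorem}\label{Cthm}
If $\cR$ is a solid PROP, then either $\cR\cong\F_k$ for some $5\le k\le\infty$, or $|\cR|$ is $\B$ or a point. Hence the $\F_k$ are the only solid PROPs with nonzero K-theory.
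\end{theorem}

We do not classify all solid semiring $\infty$-categories. For example, $\Fin$ belongs to none of the three classes above.

Several ingredients come from earlier work. The grouplike rows of Theorem \ref{A} are known (\cite{Berman} Section 4.1). Ramzi and Yakerson \cite{RY} study $p$-perfect $\mathbb{E}_\infty$-spaces and compute $\F[\frac1p]$; one half of Proposition \ref{key} is a case of their Theorem B. The correspondence $A\mapsto\Burn_A$ is in \cite{Berman2} Section 4. In other directions, Carmeli, Kapon, and Nissan \cite{CKN} prove the solidity of span categories in a parametrized setting, and Liang \cite{Liang} treats the dual problem of coidempotent $\mathbb{E}_\infty$-spaces. To our knowledge, the three completeness statements are new, as is the solidity of $\F_k$ ($k<\infty$), $\Sph[P^{-1}]_+$, $\Sph[P^{-1}]\times\B$, and $\B$ in the $\infty$-categorical sense.

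\subsection{Applications}
Theorem \ref{Bthm} tells us exactly what lies between the last two rows of Berman's table.

\begin{corollary}\label{chain}
The solid PROPs $\cR$ admitting semiring functors $\Burn^\eff\to\cR\to\Burn$ are the terms of the chain
$$\Burn^\eff\to\cdots\to\Burn_{\F_6}\to\Burn_{\F_5}\to\Burn_{\Sph_+}\to\Burn_{\Sph\times\B}\to\Burn,$$
and these are all distinct. The additive solid semiring $\infty$-categories are $0$ and the $\Burn_{\Sph[P^{-1}]}$.
\end{corollary}

\begin{example}
$\Burn_\B$ is the category of finite sets and relations. It is solid as an $\infty$-category, and its modules are the semiadditive $1$-categories in which $f+f=f$ for every morphism $f$. The three-element chain is a retract of $\B^2$ which is not free, so $\Proj_\B$ is a different solid semiring category.
\end{example}

\subsection{Why $\infty$-categories?}
The discrete analogue of Theorem \ref{A} has a different answer. Every quotient of $\N$ is solid for the ordinary tensor product, but only $\N$, $\B$, and $0$ occur as $\pi_0$ in our table. A relation such as $2=3$ is excluded by an obstruction in Andr\'e--Quillen cohomology (4.3). Homotopy theory also supplies extra examples: the $\F_k$ exist because acyclic maps are epimorphisms of spaces.

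\subsection{Outline}
Section 2 collects general facts and compares certain semirings with their group completions. In Section 3, we show that the entries of the table are solid and find their modules. In Section 4, we show that the table is complete and prove Theorem \ref{Cthm}. Section 5 treats semiadditive $\infty$-categories, and Section 6 records what remains open.

\section{Commutative algebra of $\mathbb{E}_\infty$-spaces}
The material in 2.1 is standard. In 2.2, we introduce the monoids in which most of our arguments take place, and in 2.3 we show how to recover some of them from $\pi_0$ and the group completion.

\subsection{Background and Notation}
We write $\CMon\subseteq\SymMon$ for the $\infty$-categories of $\mathbb{E}_\infty$-spaces (\emph{monoids} for short) and symmetric monoidal $\infty$-categories. Both are written additively. Both are semiadditive, and sifted colimits in them are computed on underlying objects. The free object on $X$ is $\F[X]=\coprod_jX^j_{h\Sigma_j}$.

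By \cite{GGN} (see \cite{Berman} Section 2.2), both have closed symmetric monoidal structures with unit $\F$, such that $\F[X]\otimes\F[Y]\cong\F[X\times Y]$. The inclusion, the classifying space, $\pi_0$, and group completion $M\mapsto M^\gp$ are symmetric monoidal, the last with values in connective spectra. We write $\Hom$ for the internal Hom. A \emph{semiring space} is a commutative algebra in $\CMon$. On a monoid, $t_y$ denotes addition of $y$; on a module, $m_y$ denotes multiplication by $y$. A \emph{pointed} map is a map under $\F$.

An object $\cR$ under $\F$ is \emph{solid} if $\cR\otimes\F\to\cR\otimes\cR$ is an equivalence. It then has a unique semiring structure with this unit, $\cR\otimes-$ is a localization, and $\Mod_\cR$ is the full subcategory of local objects (\cite{HA} 4.8.2). Symmetric monoidal functors preserve solid objects.

\begin{lemma}\label{formal}
Let $\cR$ be solid.
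\begin{enumerate}
\item $\cC$ is an $\cR$-module if and only if evaluation at $1$ is an equivalence $\Hom(\cR,\cC)\to\cC$, if and only if some map $\cR\to\Hom(\cC,\cC)$ sends $1$ to the identity.
\item A semiring which receives a pointed map from $\cR$ is an $\cR$-module.
\item If $\cR'$ is solid and $\cR\otimes\cR'=0$, then $\cR\times\cR'$ is solid. Its modules are the products of an $\cR$-module and an $\cR'$-module.
\item If $\cR$ is an $\infty$-groupoid, then $\cC$ is an $\cR$-module if and only if $\Fun(\Delta^1,\cC)^\iso$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\cC$ is a module, then $\Map(X,\Hom(\cR,\cC))\cong\Map(\cR\otimes X,\cC)\cong\Map(X,\cC)$. Conversely, $\Hom(\cR,\cC)$ is always a module. The last condition of (1) says that $\cC\to\cR\otimes\cC$ has a retraction, and local objects are closed under retracts. This proves (1), and (2) follows. Part (3) holds because $\otimes$ distributes over finite products.

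For (4), the functor $\Map(\Delta^1,-)$ detects equivalences of $\infty$-categories. It sends $\Hom(\cR,\cC)\to\cC$ to $\Map(\cR,M)\to M$, where $M=\Fun(\Delta^1,\cC)^\iso$.
\end{proof}

\begin{lemma}\label{spectra}
The solid connective ring spectra are $0$ and the $\Sph[P^{-1}]$.
\end{lemma}

\begin{proof}
Let $K$ be one. Over a field, its homology $V$ satisfies $V\otimes\mathrm{cofib}(\text{unit})=0$, so $V$ is zero or is spanned by the unit. Let $P$ be the set of primes with $H_\ast(K;\mathbb{F}_p)=0$. These act invertibly on $K$, by the Hurewicz theorem. If $H_\ast(K;\Q)\ne0$, then $\Sph[P^{-1}]\to K$ is a homology isomorphism over every prime field, hence an equivalence. Otherwise, the ring $H_0(K;\Z)$ is killed by a positive integer. For $p\notin P$ it would then have $p$-torsion, contradicting $H_1(K;\mathbb{F}_p)=0$. So all homology vanishes and $K=0$.
\end{proof}

\subsection{Monoids with isolated zero}
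Let $M^\times\subseteq M$ be the union of the additively invertible components. Following \cite{RY}, we say $M$ has \emph{isolated zero} if $M^\times$ is contractible. Equivalently, there is a map $M\to\B$, necessarily unique, with contractible fiber over $0$. Let $\cI\subseteq(\CMon)_{/\B}$ be the full subcategory of such maps. The slice is symmetric monoidal because $\B$ is a semiring.

\begin{lemma}\label{isolated}
$\cI$ is freely generated under sifted colimits by the $\F[I]$, for finite sets $I$, and is closed under $\otimes$. The forgetful functor $\cI\to\CMon$ has a lax symmetric monoidal right adjoint $K\mapsto K_+$, and the counit identifies the nonzero part of $K_+$ with $K$.
\end{lemma}

\begin{proof}
$\cI$ is closed in the slice under sifted colimits and finite sums, hence under all colimits. The nonzero part is a conservative functor on $\cI$, preserves sifted colimits, and is corepresented by $\F$. The first claim follows (\cite{HTT} 5.5.8). Since $\F[I]\otimes\F[J]=\F[I\times J]$, the subcategory $\cI$ is closed under $\otimes$. The forgetful functor is now symmetric monoidal and preserves colimits, so it has a lax symmetric monoidal right adjoint. Finally, $\Map_\cI(\F,K_+)\cong\Map(\F,K)\cong K$.
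\end{proof}

\subsection{Translations and group completion}
Recall that a connected space is \emph{simple} if $\pi_1$ acts trivially on all homotopy groups, and that connected H-spaces are simple.

\begin{lemma}\label{translate}
If the component $M_x$ of a monoid is simple and all translations $t_y\colon M_x\to M_{x+y}$ are equivalences, then $M_x\to M^\gp_x$ is an equivalence.
\end{lemma}

\begin{proof}
By the group completion theorem \cite{MS}, $H_\ast(M_x^\gp)$ is the filtered colimit of the $H_\ast(M_{x+y})$ along translations. So our map is a homology isomorphism between simple spaces.
\end{proof}

For example, $(K_+)^\gp\cong K$ whenever $K$ is grouplike.

\begin{proposition}\label{key}
Let $R$ be a semiring space with isolated zero. Suppose $\pi_0R$ is either
\begin{enumerate}
\item[(a)] $\N[P^{-1}]$ with $P\ne\emptyset$, or
\item[(b)] $\Lambda_+$ for a ring $\Lambda$, possibly zero.
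\end{enumerate}
Then $R_x\to R^\gp_x$ is an equivalence for every $x\ne0$. In case (b), it follows that $R\cong(R^\gp)_+$.
\end{proposition}

Case (a) is due to Ramzi and Yakerson \cite{RY}. We give one argument for both cases.

\begin{proof}
In (a), fix $p\in P$. In (b), let $e$ be the zero of $\Lambda$, which is a nonzero element of $\Lambda_+$.

\emph{Step 1: translations out of a nonzero component are injective on homotopy groups.} Say that $y$ \emph{kills} $u\in\pi_j(R,x)$ if $t_y(u)$ is trivial. Then every $y+z$ kills $u$ as well. For self-maps $f_1,\dots,f_q$ of $R$, the class $(f_1+\dots+f_q)(u)$ is a product of $q$ factors. Up to change of basepoint, the $i$th is the translate of $f_i(u)$ by $\sum_{l\ne i}f_l(x)$. Suppose now that $x,y\ne0$ and $y$ kills $u$.

In (a), choose a power $q$ of $p$ with $(q-1)x>y$. Then $(q-1)x$ kills $u$, so $m_q=\id+\dots+\id$ sends $u$ to the trivial class. But $m_q$ is an equivalence, so $u$ is trivial.

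In (b), a class killed by one nonzero element is killed by all of them. This applies to $u$, and also to $m_e(u)$, because $t_{ey}m_e\simeq m_et_y$. So $(\id+m_e)(u)$ is trivial. Since $1+e=1$, we have $\id+m_e\simeq\id$, and $u$ is trivial.

\emph{Step 2: some translations are equivalences.} The component $R_1$ is an H-space under multiplication, so $R_x$ is simple for every multiplicative unit $x$. In (a), let $x<qx$ be integer powers of $p$. The equivalence $m_q\colon R_x\to R_{qx}$ acts on homotopy groups by $u\mapsto t_{(q-1)x}(qu)$. Thus $t_{(q-1)x}$ is surjective on homotopy groups, and it is an equivalence by Step 1. In (b), $t_e\colon R_1\to R_1$ induces injective idempotent maps of homotopy groups, so it is an equivalence.

\emph{Step 3.} For $x\neq0$, any translation $R_x\to R_{x+y}$ is the middle map in a sequence of translations
$$R_{x'}\to R_x\to R_{x+y}\to R_{x''}$$
whose composite is one of the equivalences of Step 2. All three are injective on homotopy groups, so all three are equivalences. In particular $R_x$ is simple, and Lemma \ref{translate} applies.
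\end{proof}

\section{Plus constructions and Clifford monoids}
We now show that every entry of the table in Theorem \ref{A} is solid and has the stated modules. By Lemma \ref{formal}(4), it is enough to identify the modules in $\CMon$.

\subsection{The semiring categories $\F_k$}
We need two facts about acyclic maps. First, they are exactly the epimorphisms in the $\infty$-category of spaces \cite{Raptis}, so they are closed under colimits and finite products. Second, an acyclic map $X\to X'$ of connected spaces is the plus construction for a perfect normal subgroup $N\subseteq\pi_1X$, its kernel on $\pi_1$ \cite{HH}. It identifies $\Map(X',Y)$ with those components of $\Map(X,Y)$ which kill $N$. In $B\Sigma_n^+$, for $n\geq5$, the subgroup is the alternating group $\Alt_n$. These are the only nontrivial perfect normal subgroups of finite symmetric groups.

\begin{definition}
For $5\le k<\infty$, let $\F_k$ be the pushout of monoids
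$$\F_k=\F\amalg_{\F[B\Sigma_k]}\F[B\Sigma_k^+],$$
where $\F[B\Sigma_k]\to\F$ extends the inclusion of the $k$th component.
\end{definition}

\begin{proposition}\label{Fk}
$\F_k$ has the components described in 1.1. For any monoid $M$, evaluation at $1$ identifies $\Hom(\F_k,M)$ with the union of the components $M_x$ for which $\Alt_k\to\pi_1(M,kx)$ is trivial. Moreover, $\F_k$ is solid.
\end{proposition}

\begin{proof}
The map $\F[B\Sigma_k]\to\F[B\Sigma_k^+]$ is built from $B\Sigma_k\to B\Sigma_k^+$ by products and colimits, so it is acyclic. The pushout is a bar construction, so $\F\to\F_k$ is acyclic too, and it is an equivalence on the components $n<k$. For $n\ge k$, its kernel on $\pi_1$ contains $\Alt_k$, and must therefore be $\Alt_n$.

The description of $M'=\Hom(\F_k,M)$ is the universal property of the pushout. As $M'$ is a submonoid and a union of components, it follows that $(M')'=M'$. That is, $\Hom(\F_k\otimes\F_k,M)\to\Hom(\F_k,M)$ is an equivalence for all $M$, and $\F_k$ is solid.
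\end{proof}

The $3$-cycles are conjugate and generate $\Alt_k$, so Lemma \ref{formal}(1) gives the second row of the table.

\subsection{The semiring categories $\F[P^{-1}]$, $\B$, and $\Sph[P^{-1}]_+$}
The $P$-perfect monoids are those local for the maps $p\colon\F\to\F$, $p\in P$. Let $L$ be the localization, and set $\F[P^{-1}]=L\F$.

\begin{proposition}\label{FP}
$\F[P^{-1}]$ is solid, and its modules are the $P$-perfect monoids. It has isolated zero, $\pi_0=\N[P^{-1}]$, and group completion $\Sph[P^{-1}]$.
\end{proposition}

\begin{proof}
If $N$ is $P$-perfect, so are $\Hom(M,N)$ and $M\otimes N$, since $p$ acts on them through $N$. Hence $M\to M\otimes L\F$ is an $L$-equivalence with local target, which proves the first sentence. The monoid $(L\F)_+$ is $P$-perfect, so $(L\F)_+\to L\F$ has a section, and $L\F$ has isolated zero. The last two claims follow by mapping into discrete and grouplike monoids.
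\end{proof}

\begin{proposition}\label{plus}
If $K$ is a solid connective ring spectrum, then $K_+$ is solid. In particular, $\B$ is solid.
\end{proposition}

\begin{proof}
Let $\Lambda=\pi_0K$, with zero $e$. The semiring $K_+\otimes K_+$ has isolated zero by Lemma \ref{isolated}. Its nonzero components are the nonempty sums of elements $x\otimes y$ with $x,y\in\Lambda$. The homomorphism $y\mapsto e\otimes y$ sends a group to idempotents, so it is constant. Therefore $e\otimes e$ is neutral for each $x\otimes y$, and $(-x)\otimes y$ is an inverse. So the nonzero components form a group, which must be $\pi_0(K\otimes K)$. Proposition \ref{key}(b) now identifies $K_+\to K_+\otimes K_+$ with the equivalence $K_+\to(K\otimes K)_+$.
\end{proof}

The next statement is a homotopy coherent form of the classical fact that topological semilattices have no homotopy groups (see \cite{Taylor}).

\begin{proposition}\label{Bmod}
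A monoid is a $\B$-module if and only if it is a semilattice.
\end{proposition}

\begin{proof}
A semilattice $M$ satisfies $\Hom(\B,M)=M$. Conversely, let $M$ be a $\B$-module and $x\in M$. The map $\B\to M$ with $1\mapsto x$ makes addition on $(M_x,x)$ basepoint-preserving, and associative and commutative up to based homotopy. On $\pi_j(M,x)$, addition therefore has the form $(u,v)\mapsto\epsilon(u)\epsilon(v)$, for an endomorphism with $\epsilon^2=\epsilon$.

Doubling is homotopic to the identity and induces $u\mapsto\epsilon(u^2)$. So $\epsilon$ is surjective, and hence the identity. Then $\pi_1$ is abelian and satisfies $u^2=u$, so it vanishes. Basepoints no longer matter, and the same equation kills the higher groups. Thus $M$ is discrete, and $x+x=x$.
\end{proof}

\begin{proposition}\label{Cliff}
A monoid is an $\Sph_+$-module if and only if it is Clifford.
\end{proposition}

\begin{proof}
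Let $M$ be a module, and let $e$ be the zero of $\Z\subseteq\pi_0\Sph_+$. Each $x\in\pi_0M$ lies in the group $\Z x$, with neutral element $ex$. The map $e\colon\F\to\Sph_+$ factors through $0_+=\B$, so $m_e$ factors through the discrete monoid $\B\otimes M$. The homotopy $\id\simeq\id+m_e$ now shows that $t_{ex}$ is homotopic to the identity on $M_x$.

Conversely, let $M$ be Clifford. Then $\pi_0M$ is a disjoint union of maximal subgroups, one for each idempotent $f$. Let $G_f\subseteq M$ be the corresponding union of components. Translations within $G_f$ are equivalences. Since $t_f$ is also idempotent, it is homotopic to the identity, so $M_f$ is an H-space. By Lemma \ref{translate}, the submonoid $\{0\}\amalg G_f$ of $M_+$ is $(K_f)_+$, where $K_f$ is its group completion. Every map $\Sph_+\to M_+$ in $\cI$ lands in exactly one of these submonoids. Hence evaluation at $1$ is the composite of equivalences
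$$\Map(\Sph_+,M)\cong\coprod_f\Map_\cI(\Sph_+,(K_f)_+)\cong\coprod_f\Map(\Sph,K_f)\cong\coprod_fG_f=M.\qedhere$$
\end{proof}

The remaining rows follow. By Proposition \ref{key}(b), $\Sph_+\otimes\F[P^{-1}]\cong\Sph[P^{-1}]_+$, so the modules over this semiring are the $P$-perfect Clifford monoids. Likewise $\Sph\otimes\F[P^{-1}]\cong\Sph[P^{-1}]$, and $\Sph$-modules are the grouplike monoids. Finally, $\Sph\otimes\B=\B^\gp=0$, so Lemma \ref{formal}(3) applies to $\Sph[P^{-1}]\times\B$.

\section{Solid groupoids and solid PROPs}
We turn to completeness. In 4.1, we reduce to solid semiring spaces with isolated zero. Call $1$ an \emph{atom} if it is nonzero and is not a sum of two nonzero elements of $\pi_0$. When $1$ is not an atom, elementary algebra determines $\pi_0$ (4.2). When it is, obstruction theory shows that $\pi_0=\N$ (4.3), and we finish by induction on the degree (4.4).

\subsection{Additive inverses}
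\begin{proposition}\label{split}
Let $R$ be a solid semiring space. Either $R$ has isolated zero, or $R\cong R^\gp\times R'$, where $R'$ is solid, has isolated zero, and has trivial group completion.
\end{proposition}

\begin{proof}
Let $R'$ be the cofiber of $R^\times\to R$ in $\CMon$. Its underlying space is the homotopy orbit space of $R^\times$ acting on $R$, so $R'$ has isolated zero. If $M$ has isolated zero, then $\Map(R^\times,M)$ is contractible, so $\Map(R',M)\cong\Map(R,M)$. Every $\Hom(N,M)$ also has isolated zero, because an additively invertible map lands in $M^\times$. Therefore
$$\Map(R'\otimes R',M)\cong\Map(R\otimes R,M)\cong\Map(R,M)\cong\Map(R',M).$$
Since $R'\otimes R'$ has isolated zero (Lemma \ref{isolated}), the Yoneda lemma shows that $R'$ is solid.

Group completion gives a cofiber sequence of connective spectra $R^\times\to R^\gp\to(R')^\gp$. The second map is a pointed map of solid spectra and is surjective on $\pi_0$. By Lemma \ref{spectra}, either it is an equivalence or its target is zero. In the first case, $R^\times=0$. In the second, $R^\times\cong R^\gp$. Then $R\to R^\gp\times R'$ is a map of principal $R^\times$-bundles over $R'$, hence an equivalence.
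\end{proof}

\subsection{Semirings in which $1$ is a sum}
Throughout 4.2 and 4.3, $R$ is a nonzero solid semiring space with isolated zero, and $\Pi=\pi_0R$. Since $\Pi$ is solid as a discrete semiring, $x\otimes1=1\otimes x$ in $\Pi\otimes\Pi$. Write $x\preceq y$ if $x+z=y$ for some $z\in\Pi$.

\begin{lemma}\label{arch}
If $x,y\in\Pi$ and $y\ne0$, then $x\preceq ny$ for some $n\geq1$. In particular, $\Pi$ has no zero divisors.
\end{lemma}

\begin{proof}
For any $y$, define an additive map $\chi_y\colon\Pi\to\B$ by setting $\chi_y(x)=0$ exactly when $x\preceq ny$ for some $n$. Then $\chi_0$ vanishes only at $0$. Applying $\chi_y\otimes\chi_0$ to $x\otimes1=1\otimes x$ gives $\chi_y(x)=\chi_y(1)\chi_0(x)$. If $y\ne0$, take $x=y$ to get $\chi_y(1)=0$. Thus $\chi_y=0$. For the last claim, $1\preceq nx$ and $1\preceq my$ imply $1\preceq nm\,xy$.
\end{proof}

\begin{proposition}\label{sum}
If $1=a+b$ with $a,b\neq0$ in $\Pi$, then $R$ is $\B$, $\Sph[P^{-1}]_+$, or $\F[P^{-1}]$, with $P\neq\emptyset$ in the last case.
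\end{proposition}

\begin{proof}
Let $\phi\colon\Pi\to\Lambda$ be the group completion. By Lemma \ref{spectra}, $\Lambda$ is $0$ or $\Z[P^{-1}]$.

\emph{Case 1: $\phi(z)=0$ for some $z\ne0$.} Then $w+z=w$ for some $w$. By Lemma \ref{arch}, $n+z=n$ for some integer $n\ge1$, and $n\preceq jz$ for some $j$. Hence $2n\preceq n+jz=n$. The nonzero element $u=na^{n-1}b$ therefore satisfies $2u\preceq u$, and so $ju\preceq u$ for all $j$. It is also a summand of $(a+b)^n=1$. For large $j$ we get
$$2\preceq ju\preceq u\preceq1.$$
It follows that $jy\preceq y$ for all $j$ and $y$. So for nonzero $x,y$ we have $2x\preceq y$, and the equation $x+z'=y$ has a nonzero solution $z'$. Thus $\Pi\setminus\{0\}$ is a group, and $\Pi=\Lambda_+$. By Proposition \ref{key}, $R\cong(R^\gp)_+$.

\emph{Case 2: $\phi(z)\ne0$ for all $z\ne0$.} Then $\Lambda=\Z[P^{-1}]$. Moreover $\phi(z)>0$ for $z\ne0$: if $\phi(z)=-r/s$, then $\phi$ would kill $sz+r$. We make two claims.

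(i) \emph{If $\phi(x)=\phi(y)$, then $cx=cy$ for all large integers $c$.} We may assume $x,y\ne0$. There is $w$ with $x+w=y+w$, and there is $m$ with $w\preceq mx$ and $w\preceq my$. So $x+(ix+jy)=y+(ix+jy)$ whenever $i\ge m$ or $j\ge m$. For $c\ge2m$, we may therefore turn $cx$ into $cy$ one summand at a time.

(ii) \emph{For every $N$, we can write $1=\sum c_iz_i$ with $z_i\in\Pi$ and integers $c_i\ge N$.} By (i), $ra=sb$ for some positive integers $r,s$. Take $k\ge N(r+s+1)$ and expand $1=(a+b)^k$. Every coefficient is at least $k$, except those of $a^k$ and $b^k$. Replace $Ns$ copies of $a^{k-1}b$ by $Nr$ copies of $a^k$, and $Nr$ copies of $ab^{k-1}$ by $Ns$ copies of $b^k$. All coefficients are now at least $N$.

If $\phi(x)=\phi(y)$, the two claims give $x=\sum z_i(c_ix)=\sum z_i(c_iy)=y$. So $\Pi\subseteq\N[P^{-1}]$. Conversely, let $q\in\Lambda$ be positive, with denominator $d$. It is a difference of elements of $\Pi$, so $q+n\in\Pi$ for some $n\in\N$, by Lemma \ref{arch}. For $c=jd+i$ with $0\le i<d$, we have
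$$cq=i(q+n)+(jdq-in),$$
which lies in $\Pi$ for all large $c$. By (ii), $q=\sum(c_iq)z_i\in\Pi$.

Thus $\Pi=\N[P^{-1}]$, and $P\ne\emptyset$ because $1$ is an atom of $\N$. As $R$ is $P$-perfect, there is a pointed map $\F[P^{-1}]\to R$. It is an equivalence on $\pi_0$ and on group completions, and so an equivalence by Proposition \ref{key}.
\end{proof}

\subsection{Semirings in which $1$ is an atom}
For $M\in\cI$, the rational chains $\Q[M]$ form an $\mathbb{E}_\infty$-algebra over $\Q$. We augment it by sending the nonzero components to $0$. Let $T(M)$ be its derived indecomposables, so that
$$\Map_{\mathrm{aug}}(\Q[M],\Q\oplus V)\cong\Map_\Q(T(M),V)$$
for each trivial square-zero extension $\Q\oplus V$. The functor $T$ from $\cI$ to rational chain complexes preserves colimits.

\begin{lemma}\label{indec}
There is a natural equivalence $T(M\otimes N)\cong T(M)\otimes_\Q T(N)$.
\end{lemma}

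\begin{proof}
Both sides preserve sifted colimits in each variable. By Lemma \ref{isolated}, we may restrict to the monoids $\F[I]$ with $I$ finite. Here $\Q[\F[I]]$ is a polynomial algebra and $T(\F[I])=\Q^I$. Both sides are thus the discrete vector space $\Q^{I\times J}$, and naturality can be checked on homotopy classes of maps. Such a class $\F[I]\to\F[I']$ in $\cI$ is a matrix over $\N$ with no zero column. The functor $T$ replaces by zero each column which is not a standard basis vector. This operation commutes with Kronecker products.
\end{proof}

\begin{proposition}\label{atom}
If $1$ is an atom of $\Pi$, then $\Pi=\N$.
\end{proposition}

\begin{proof}
Since $1$ is an atom, there is an augmented algebra map $\Q[R]\to\Q[\Pi]\to\Q[t]/t^2$ with $[1]\mapsto t$ and $[x]\mapsto0$ for $x\ne0,1$. It is not the trivial map, so $T(R)\ne0$. By Lemma \ref{indec} and solidity, the map $\Q=T(\F)\to T(R)$ becomes an equivalence after tensoring with $T(R)$. Hence $T(R)\cong\Q$.

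For each $n\ge2$ there is a homotopy pullback of augmented algebras
$$\xymatrix{\Q[t]/t^{n+1}\ar[r]\ar[d]&\Q\ar[d]\\ \Q[t]/t^n\ar[r]&\Q\oplus\Sigma\Q.}$$
To see it, model the lower left corner by $\Q[t]/t^{n+1}\oplus\Q\varepsilon$, with $d\varepsilon=t^n$ and $t\varepsilon=0$. Since $\pi_0\Map(T(R),\Sigma\Q)=0$, our map lifts through all the $\Q[t]/t^n$. On $\pi_0$ we obtain a ring homomorphism $\Q[\Pi]\to\Q[[t]]$.

Let $v(x)$ be the order of vanishing of the image of $[x]$. Then $v\colon\Pi\to\N\cup\{\infty\}$ is additive, $v(1)=1$, and $v$ is finite by Lemma \ref{arch}. Applying $\id\otimes v$ to $x\otimes1=1\otimes x$ gives $x=v(x)\cdot1$. So $v$ is an isomorphism onto $\N$.
\end{proof}

\subsection{Graded semiring categories}
Call a symmetric monoidal $\infty$-category \emph{graded} if it comes with a map to $\N$ whose fiber $\cC_0$ is contractible. Degrees multiply under $\otimes$. A graded map is an \emph{$n$-equivalence} if it is an equivalence in degrees at most $n$.

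\begin{proposition}\label{graded}
A solid PROP $\cR$ which is graded, with $1$ in degree one, is equivalent to $\F_k$ for some $5\le k\le\infty$.
\end{proposition}

The proof rests on a calculation of tensor products in the first degree where a map fails to be an equivalence.

\begin{lemma}\label{square}
Let $\cC$ be graded, and let $\cD\to\cD'$ be an $(n-1)$-equivalence, $n\geq1$. Then the following square is a pushout of $\infty$-categories:
$$\xymatrix{\cC_1\times\cD_n\ar[r]\ar[d]&\cC_1\times\cD'_n\ar[d]\\ (\cC\otimes\cD)_n\ar[r]&(\cC\otimes\cD')_n.}$$
\end{lemma}

\begin{proof}
The functor $\cC\mapsto(\cC_i)_{i\ge1}$ is conservative and preserves sifted colimits, so it is monadic. Its left adjoint $X\mapsto\F[X]$ preserves $(n-1)$-equivalences. All four corners of the square commute with sifted colimits. Using the monadic resolutions, we may therefore assume that $\cC=\F[X]$ and that $\cD\to\cD'$ is free on an $(n-1)$-equivalence $Y\to Y'$.

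The left vertical map is now $X_1\times\F[Y]_n\to\F[X\times Y]_n$. It is the disjoint union of the identity of $X_1\times Y_n$ and a map which depends only on $X$ and the $Y_i$ with $i<n$. The same holds on the right. So the square is a disjoint union of two squares, one with invertible vertical maps and one with invertible horizontal maps.
\end{proof}

\begin{proof}[Proof of Proposition \ref{graded}.]
Taking $n=1$ and $\cD=0$ in the lemma gives $(\cR\otimes\cR)_1\cong\cR_1\times\cR_1$. By solidity, $\cR_1\times\{1\}\to\cR_1\times\cR_1$ is an equivalence, so $\cR_1$ is contractible.

Let $k\ge5$ be least such that $\Alt_k\to\pi_1(\cR^\iso,k)$ is trivial, or $k=\infty$ if there is no such integer. Put $E=\F_k$. Proposition \ref{Fk} provides a pointed map $f\colon E\to\cR$. By Lemma \ref{formal}(2), $\cR\to\cR\otimes E$ is an equivalence, and hence so is $\cR\otimes E\to\cR\otimes\cR$.

Assume inductively that $f$ is an $(n-1)$-equivalence. The lemma gives a pushout
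$$\xymatrix{E_n\ar[r]^{f_n}\ar[d]&\cR_n\ar[d]^\cong\\ (\cR\otimes E)_n\ar[r]^\cong&(\cR\otimes\cR)_n,}$$
where the right map is an equivalence by solidity. This says that $\cR_n\amalg_{E_n}\cR_n\to\cR_n$ is an equivalence. In other words, $f_n$ is an epimorphism of $\infty$-categories.

We claim that $\cR_n$ is an $\infty$-groupoid. It has one object up to equivalence. Put $G=\pi_1E_n$ and $H=\pi_0\End_\cR(n)$. Mapping into one-object categories shows that $G\to H$ is an epimorphism of associative monoids, and we use the classical argument that such a map is surjective (compare \cite{Isbell}). The ring map $\Z[G]\to\Z[H]$ is an epimorphism, so $h\otimes1=1\otimes h$ in $\Z[H]\otimes_{\Z[G]}\Z[H]=\Z[H\times_GH]$. Thus $(h,1)$ and $(1,h)$ lie in one $G$-orbit, and $h$ comes from $G$. This proves the claim.

Now $f_n$ is an epimorphism of spaces, hence acyclic. Its kernel on $\pi_1$ is perfect and normal. If $n\ge k$, the kernel is trivial because $G=\Z/2$. If $n<k$, it is trivial because $G=\Sigma_n$ and $k$ was minimal. So $f_n$ is an equivalence.
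\end{proof}

\begin{proof}[Proof of Theorem \ref{A}.]
Solidity and the modules were established in Section 3. By Propositions \ref{sum}, \ref{atom}, and \ref{graded}, a solid semiring space with isolated zero is $0$, $\B$, $\Sph[P^{-1}]_+$, $\F[P^{-1}]$, or $\F_k$. Only $0$ and $\B$ have trivial group completion. By Proposition \ref{split} and Lemma \ref{spectra}, the other solid semiring spaces are $\Sph[P^{-1}]$ and $\Sph[P^{-1}]\times\B$. The $\F_k$ are distinguished by their fundamental groups, and all other entries by $\pi_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Cthm}.]
The monoid $|\cR|$ is solid, and its $\pi_0$ is a quotient of $\N$. By Theorem \ref{A}, it is $0$, $\B$, or some $\F_k$. In the last case we have a map $\cR\to\N$ with $|\cR_0|$ contractible. By Proposition \ref{graded}, it suffices to show that $\cR_0$ is an $\infty$-groupoid. Its only object is $0$, so it is enough that the commutative monoid $H=\pi_0\End_\cR(0)$ be trivial.

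Let $\cD$ be the $1$-category with objects $\N$, with $\End(0)=H$, and with no other nonidentity morphisms. It is symmetric monoidal under a strictly commutative addition. Multiplication by integers gives a map $\cR\to\N\to\Hom(\cD,\cD)$, so $\Hom(\cR,\cD)\cong\cD$ by Lemma \ref{formal}(1).

There are two symmetric monoidal functors $\cR\to\cD$ sending $1$ to $1$. One passes to the homotopy category in degree zero and collapses each positive degree to a point. The other factors through $\N\subseteq\cD$. They must be isomorphic. The first is the identity on $H$ and the second is trivial on $H$, so $H$ is trivial.
\end{proof}

\section{Semiadditive categories}
For PROPs, the passage from Theorem \ref{A} to Theorem \ref{Bthm} is Berman's equivalence between semiadditive Lawvere theories and semiring spaces (\cite{Berman2} Section 4). The additional point is that solidity forces $1$ to generate $\cR$ under sums and retracts.

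We use the following facts. On cocartesian monoidal $\infty$-categories, $\otimes$ agrees with Lurie's tensor product of $\infty$-categories with finite coproducts (\cite{Berman} Section 3.1). The sifted cocompletion $\PS$ is a symmetric monoidal functor from these to presentable $\infty$-categories (\cite{HA} 4.8.1). Among the latter, $\CMon$ is idempotent, and its modules are the semiadditive ones \cite{GGN}. Writing $\Mod_A$ for $A$-modules in $\CMon$, it follows that
$$\Mod_A\otimes\cN\cong\Mod_A(\cN),\qquad\Mod_A\otimes\Mod_A\cong\Mod_{A\otimes A}$$
for $\cN$ presentable and semiadditive (\cite{HA} 4.8.4 and 4.8.5). In particular, $\Mod_A$ is idempotent if and only if $A$ is solid.

\begin{proof}[Proof of Theorem \ref{Bthm}.]
Let $\cR$ be solid and semiadditive. Then $\cM=\PS(\cR)$ is idempotent and semiadditive, with a symmetric monoidal left adjoint $u\colon\CMon\to\cM$. The right adjoint $\Gamma=\Map(1,-)$ preserves sifted colimits and finite sums, hence all colimits. Put $A=\Gamma(1)$.

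The functors $X\mapsto X\boxtimes1$ and $X\mapsto1\boxtimes X$ from $\cM$ to $\cM\otimes\cM$ agree, since both are inverse to multiplication. Applying $\Gamma\otimes\id\colon\cM\otimes\cM\to\CMon\otimes\cM\cong\cM$ gives a natural equivalence
$$u\Gamma(X)\cong u(A)\otimes X.$$
By a triangle identity, $1=u(\F)$ is a retract of $u\Gamma u(\F)=u(A)$. So $X$ is naturally a retract of $u\Gamma(X)$, and $\Gamma$ is conservative. Thus $1$ is a compact projective generator, and the canonical symmetric monoidal functor $\Mod_A\to\cM$ is an equivalence (\cite{HTT} 5.5.8). It follows that $A$ is solid. The objects of $\cR\subseteq\cM$ are compact projective, so they lie in $\Proj_A$.

Conversely, let $A$ be solid and let $\cR\subseteq\Proj_A$ be as in the statement. Then $\cR$ is a semiring $\infty$-category with $\PS(\cR)\cong\Mod_A$. Multiplication $\cR\otimes\cR\to\cR$ becomes an equivalence under $\PS$, so it is fully faithful. It has a section, so it is an equivalence.

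It remains to find the $\Burn_A$-modules. They are $\Burn^\eff$-modules, hence semiadditive (\cite{Berman} Theorem 1.2). Let $\cC$ be semiadditive and put $\cN=\PS(\cC)$. The functor $\cC\to\Burn_A\otimes\cC$ is essentially surjective, because tensoring preserves essential surjections (\cite{Berman} Section 2.4). So it is an equivalence if and only if $\cN\to\Mod_A(\cN)$ is. As $A$ is solid, this means that $X\to A\otimes X$ is an equivalence for all $X\in\cN$. Now
$$\Map_\cN(A\otimes X,Y)\cong\Hom(A,\Map_\cN(X,Y)),$$
so the condition says that every monoid $\Map_\cN(X,Y)$ is an $A$-module. It suffices to check this for $X,Y\in\cC$. Indeed, $\cC$ generates $\cN$ under sifted colimits, its objects are compact projective, and $A$-modules are closed under limits and colimits.
\end{proof}

\begin{proof}[Proof of Corollary \ref{chain}.]
A solid PROP under $\Burn^\eff$ is semiadditive, so it is $\Burn_A$ for a unique solid $A$. It maps to $\Burn$ if and only if $\Sph$ is an $A$-module. By the table, this means that $A$ is $\F_k$, $\Sph_+$, $\Sph\times\B$, or $\Sph$. The table also shows that each term of the stated chain is a module over those before it.

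If $\cR$ is solid and additive, then $A$ is grouplike, so it is $0$ or $\Sph[P^{-1}]$. Finitely generated projective modules over the latter are free, since $\Z[P^{-1}]$ is a principal ideal domain. Hence $\cR=\Burn_A$.
\end{proof}

\section{Questions}
Every solid semiring $\infty$-category $\cR$ now has two invariants with values in the table of Theorem \ref{A}: its classifying space, and the endomorphisms of $1$ in $\cR\otimes\Burn^\eff$. They do not determine $\cR$. For instance, $\Fin^{\mathrm{inj}}$, $\Fin$, and $\Fin_\ast$ all have invariants $(0,\F)$.

\begin{question}
What are the solid Lawvere theories which are not semiadditive?
\end{question}

Theorem \ref{A} describes the epimorphisms of semiring spaces out of $\F$. Equivariant homotopy theory suggests another base.

\begin{question}
For a finite group $G$, what are the epimorphisms of semiring spaces out of the groupoid of finite $G$-sets?
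\end{question}

\begin{thebibliography}{99}
\bibitem{Berman} J. D. Berman, \emph{On the commutative algebra of categories}, arXiv:1606.05606.
\bibitem{Berman2} J. D. Berman, \emph{Higher Lawvere theories}, arXiv:1903.02991.
\bibitem{BK} A. K. Bousfield and D. M. Kan, \emph{The core of a ring}, J. Pure Appl. Algebra 2 (1972).
\bibitem{CKN} S. Carmeli, G. Kapon, and N. Nissan, \emph{Six functor formalisms via internal higher algebra}, arXiv:2609.37520.
\bibitem{GGN} D. Gepner, M. Groth, and T. Nikolaus, \emph{Universality of multiplicative infinite loop space machines}, Algebr. Geom. Topol. 15 (2015).
\bibitem{HH} J.-C. Hausmann and D. Husemoller, \emph{Acyclic maps}, Enseign. Math. 25 (1979).
\bibitem{Isbell} J. M. Howie and J. R. Isbell, \emph{Epimorphisms and dominions II}, J. Algebra 6 (1967).
\bibitem{Liang} J. Liang, \emph{Generalized telescope conjecture}, arXiv:2609.03375.
\bibitem{HTT} J. Lurie, \emph{Higher Topos Theory}, Princeton University Press, 2009.
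\bibitem{HA} J. Lurie, \emph{Higher Algebra}, 2017.
\bibitem{MS} D. McDuff and G. Segal, \emph{Homology fibrations and the ``group-completion'' theorem}, Invent. Math. 31 (1976).
\bibitem{RY} M. Ramzi and M. Yakerson, \emph{$p$-perfection and group completion of $\mathbb{E}_\infty$-monoids}, arXiv:2505.06979.
\bibitem{Raptis} G. Raptis, \emph{Some characterizations of acyclic maps}, arXiv:1711.08898.
\bibitem{Taylor} W. Taylor, \emph{Varieties obeying homotopy laws}, Canad. J. Math. 29 (1977).
\end{thebibliography}

\end{document}
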